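\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{bm,amsmath,amssymb}
\newcommand{\bs}{\bm{s}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\tG}{t_{\rm G}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact classical Toffoli gate from weak and uniform magnetic pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three classical spins with easy-axis anisotropy and Ising exchange can act as a Toffoli gate. However, the known scheme with stable logical states is approximate until damping has removed its errors, and it needs a transverse field that is confined to the target spin and exceeds the anisotropy constant $a$. We prove that shaping this field in time removes all three limitations. For a weak local drive of amplitude $h$ and Gilbert damping $\eta$, an exact gate exists above the threshold $h\simeq\pi\eta a/2$ and not below it, and its shortest duration is asymptotically $\pi[(2h/\pi)^2-\eta^2a^2]^{-1/2}$. Without damping any amplitude suffices. An exact gate of duration $O(1/h)$ also exists when the same field acts on all three spins. More generally, one weak uniform field can perform every reversible Boolean function on a generic connected Ising network.
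\end{abstract}

\maketitle

\section{Introduction}

A computer that never discards information need not pay the heat cost of erasure~\cite{Bennett}. Such a machine can be assembled from Toffoli gates, which invert a target bit when two control bits both equal 1~\cite{Toffoli}. Magnetic moments are natural carriers for these bits, since anisotropy gives them two stable orientations and their precession is reversible.

Nuzzi \emph{et al.}~\cite{Nuzzi} proposed a gate made of three collinear classical spins, driven by a rectangular pulse of transverse field $h_\perp$. Without anisotropy a parity obstruction, also found for qubits~\cite{Antonio}, prevents it from being exact. With anisotropy $a$, stable storage and reversal together require $h_\perp>a>2$ in units of the exchange. The gate was then shown numerically to become exact at long times, through damping. The field must act on the target alone, and was estimated at 50--100~T. A non-collinear variant is exact, but it assumes frozen controls and a switchable exchange. Later proposals, supported by simulations, use the relaxation of seven macrospins with clamped inputs~\cite{Chen} or voltage pulses on three quantum spins~\cite{Loss}.

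For spins $1/2$, conditional flips by frequency-selective pulses are standard~\cite{Lloyd,Rasmussen}, and the controllability of networks is well studied~\cite{Albertini}. A classical anisotropic spin is different, because its frequency depends on its orientation: during a reversal it sweeps through the resonances of inputs that must be left alone. The reversal of a \emph{single} such spin by a weak field that follows its precession is known~\cite{SunWang1,SunWang2,Rivkin,Cai}. With a rotating field of amplitude $h$ and damping $\eta$ it needs $h>\eta a$ and takes a time $\pi(h^2-\eta^2a^2)^{-1/2}$~\cite{SunWang2,Cai}.

In this paper we show that weak fields can perform the whole conditional operation, exactly and in finite time. We treat the inputs as an ensemble sharing one control~\cite{LiKhaneja,Agrachev}. We also borrow the averaging of fast control systems~\cite{Bombrun}, the steering of twist maps by small kicks~\cite{Vaidya}, and the cancellation of spectral components by pulse derivatives~\cite{Motzoi}. To our knowledge, the gates obtained below and the sharp bounds on their field and duration are new.

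The model is set up in Section~\ref{s.model}. Section~\ref{s.local} treats a field applied to the target, and Section~\ref{s.uniform} a field applied to all spins. The last Section gives quantitative estimates and the limits of the analysis.

\section{Driven collinear-spin model}
\label{s.model}

The controls $\bs_1,\bs_2$ and the target $\bs=(x,y,z)$ are unit vectors, whose north and south poles represent 1 and 0. In the units of Ref.~\cite{Nuzzi} (energy $JS^2$, time $1/JS$),
\begin{align}
 {\cal H}={}&-(z_1{+}z_2)z-a(z_1^2{+}z_2^2{+}z^2)\nonumber\\
 &-h_\|(z_1{+}z_2{+}z)-u(t)X .
 \label{e.ham}
\end{align}
The drive is \emph{local} if $X=x$ and \emph{uniform} if $X=x_1+x_2+x$. Each spin obeys the Landau-Lifshitz-Gilbert equation
\begin{equation}
 \dot\bs=\bs\times\bm B-\eta\,\bs\times(\bs\times\bm B),\qquad
 \bm B=-\partial{\cal H}/\partial\bs ,
 \label{e.llg}
\end{equation}
where the usual factor $1+\eta^2$ is absorbed in the time unit. For $u=0$ the eight logical states are equilibria. They are all stable if $2a>2+|h_\||$, which we assume.

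A \emph{pulse} is a piecewise continuous function $u(t)$ on $[0,\tG]$ with $|u|\le h$. It is an \emph{exact gate} if at time $\tG$ it has carried every logical state to its prescribed image, with no residual tilt of any spin. The pulse is computed in advance and is the same for all inputs.

It is convenient to regard the copies of the device, one per input, as a single system of $n$ spins in the fields
\begin{equation}
 \bm B_\alpha=(u,0,\omega_\alpha),\qquad
 \omega_\alpha=\sum_\beta A_{\alpha\beta}z_\beta+b_\alpha .
 \label{e.ens}
\end{equation}
Here $A_{\alpha\alpha}=2a$, and $A$ is strictly diagonally dominant, hence invertible. With $z=\cos\theta$ and $w=x+iy=\sin\theta\,e^{i\varphi}$, Eq.~\eqref{e.llg} gives for each spin
\begin{align}
 \dot w&=-i\omega w+iuz+\eta[u-w(xu+z\omega)],\label{e.w}\\
 \dot\theta&=u\sin\varphi-\eta\omega\sin\theta+\eta u\cos\theta\cos\varphi,\label{e.theta}\\
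 \dot\varphi&=-\omega+u\cot\theta\cos\varphi-\eta u\sin\varphi/\sin\theta .\label{e.phi}
\end{align}
We call the values of $|\omega_\alpha|$ at a logical state its \emph{lines}. A point $\bz=(z_\alpha)$ of the cube $[-1,1]^n$ is \emph{regular} if no spin is at a pole and the $|\omega_\alpha|$ are nonzero and all different.

Two properties of short pulses are derived in Appendix~\ref{a.short}. They hold for small $h$ and $|\eta|$, with $\eta$ of either sign.

(P1) Let $\hat u(\omega)=\int_0^1u\,e^{i\omega t}dt$. In unit time, spin $\alpha$ is rotated through the angle $|\hat u(\omega_\alpha)|$ about the equatorial axis of azimuth $\arg\hat u(\omega_\alpha)$, and then about $z$, up to an error $O(h^2+|\eta|)$. The frequencies are those at the start.

(P2) Let $\cal K$ be a compact set of states with regular $\bz$, or a small closed neighbourhood of a logical state whose $n$ lines are all different. There is $c_{\cal K}>0$ such that, from any state in $\cal K$, a pulse of unit duration reaches exactly any state within a distance $c_{\cal K}h$ of the one reached with $u=0$.

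\section{Local drive}
\label{s.local}

We take $h_\|=-2$ and $a>2$, as in Ref.~\cite{Nuzzi}, and measure the damping by
\begin{equation}
 \kappa=\frac{\pi\eta a}{2h}.
\end{equation}

\emph{Result 1. Let $h\to0$ with $\kappa\ge0$ fixed. If $\kappa<1$, an exact Toffoli gate exists for all small enough $h$, and the infimum of its duration is}
\begin{equation}
 \tG^{\min}=\frac{\pi}{\sqrt{(2h/\pi)^2-\eta^2a^2}}\,[1+o(1)].
 \label{e.tmin}
\end{equation}
\emph{If $\kappa>1$, no exact gate exists for small enough $h$. In particular, for $\eta=0$ an exact gate exists for every $h>0$.}

The last statement follows from the first, because a weaker pulse is always admissible. Equation~\eqref{e.tmin} is the single-spin reversal time with $h$ replaced by $2h/\pi$, a factor familiar from the bang-bang control of a spin $1/2$~\cite{Boscain}. Making the reversal conditional and exact thus costs nothing at leading order. For $\eta=0$, Appendix~\ref{a.pol} shows that the bound $\pi^2/2h$ cannot be beaten even with a rotating field.

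With a local drive the controls remain at their poles. The target has $\omega=2az+\tilde h$, where $\tilde h=0,-2,-4$ for the control configurations $[11]$, $[10]$ or $[01]$, and $[00]$. For $\tilde h=0$ the rotation $(x,y,z)\to(x,-y,-z)$ is a symmetry, so a pulse that takes north to south also takes south to north. Five spins remain to be steered. The \emph{active} spin, with $\tilde h=0$, must go from north to south. Four \emph{idle} spins, with lines
\begin{equation}
 \nu\in\{2a\pm2,\;2a\pm4\},
 \label{e.lines}
\end{equation}
must return to their poles. The active line is $2a$ at both poles, so (P2) applies near the initial and the final state.

\subsection{No damping}
\label{s.nodamp}

For $\eta=0$ the active spin can be reversed in closed form. Let $a/h$ be noninteger, with integer part $m$. We start with $u=h$ and change the sign of $u$ whenever $y$ returns to zero, so that $u=h\sgn y$.

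Suppose that a segment of constant $u$ begins with $y=0$, $\sin\theta=\rho_k$ and $ux=-h\rho_k$. Conservation of $az^2+ux$ gives
\begin{equation}
 ux=a(\sin^2\theta-\rho_k\rho_{k+1}),\qquad \rho_{k+1}=\rho_k+h/a .
\end{equation}
Since $\dot z^2=h^2\sin^2\theta-(ux)^2$, setting $z_k^2=1-\rho_k^2$ we find
\begin{equation}
 \dot z^2=a^2(z_k^2-z^2)(z^2-z_{k+1}^2).
\end{equation}
If $\rho_{k+1}<1$, the segment ends at $z_{k+1}$ with $ux=h\rho_{k+1}$, and the change of sign restores the assumed form. Therefore $\rho_k=kh/a$. In segment $m$ one has $z_{m+1}^2<0$, and the spin crosses the equator from $z_m$ to $-z_m$. The durations are
\begin{align}
 \tau_k&=\frac{1}{az_k}\,{\bf K}\Big(\sqrt{1-z_{k+1}^2/z_k^2}\Big),\qquad k<m,\\
 \tau_m&=\frac{2}{h\sqrt{2m+1}}\,{\bf K}\Big(\frac{az_m}{h\sqrt{2m+1}}\Big),
\end{align}
where ${\bf K}(q)=\int_0^{\pi/2}(1-q^2\sin^2\xi)^{-1/2}d\xi$.

The equations are invariant under $z\to-z$, $t\to-t$. Hence the alternating pulse with durations $\tau_0,\dots,\tau_m,\dots,\tau_0$ ends exactly at the south pole. The rectangular pulse of Ref.~\cite{Nuzzi} is the case $m=0$.

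For $h=a/(m+\frac12)$ the modulus in $\tau_m$ is below $1/\sqrt2$, so $\tau_m=O(h^{-1/2})$. For $k<m$ one has $\pi/(2az_k)\le\tau_k\le\pi/(2az_{k+1})$. These bounds are Riemann sums for $(\pi/2h)\int d\rho/\sqrt{1-\rho^2}$. It follows that $\theta(t)=2ht/\pi+o(1)$ uniformly, and that the reversal takes a time $(\pi^2/2h)[1+o(1)]$.

\subsection{Gilbert damping}
\label{s.damp}

Now let $\eta=O(h)$ and let $u$ be arbitrary. For the active spin we define
\begin{align}
 v(\theta)&=\frac{2h}{\pi}(1-\kappa\sin2\theta),\\
 G(\varphi)&=\int_0^\varphi\Big(|\sin\xi|-\frac2\pi\Big)d\xi ,\\
 \Theta&=\theta+\frac{h\,G(\varphi)}{2a\cos\theta}.
\end{align}
The function $G$ is periodic. With $\epsilon=h/\sin\theta+h/\cos^2\theta$, Eq.~\eqref{e.phi} gives $\dot\varphi=-2a\cos\theta\,[1+O(\epsilon)]$. Together with Eq.~\eqref{e.theta} this yields
\begin{equation}
 \dot\Theta=v(\theta)-\big(h|\sin\varphi|-u\sin\varphi\big)+O(h\epsilon).
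 \label{e.avg}
\end{equation}

The bracket is never negative. On a closed interval $I$ of angles avoiding $0$, $\pi/2$ and $\pi$, we therefore have $\Theta-\theta=O(h)$ and $\dot\Theta\le v(\Theta)+O(h^2)$. If $\kappa>1$, then $\Theta$ decreases on a small interval around $\pi/4$, which cannot be crossed upwards, and no gate exists. If $\kappa<1$, crossing $I$ takes at least $[1-o(1)]\int_Id\theta/v$. Exhausting both hemispheres gives the lower bound in Eq.~\eqref{e.tmin}, because
\begin{equation}
 \int_0^\pi\frac{d\theta}{v(\theta)}=\frac{\pi^2}{2h\sqrt{1-\kappa^2}} .
 \label{e.T}
\end{equation}

For $\kappa<1$ we attain this time in four stages, using a large constant $R$.

(i) We raise the active spin to $\theta=\sqrt h$ by (P2). Damping lowers $\theta$ by only $O(h^{3/2})$ per unit time, so this takes a time $O(h^{-1/2})$.

(ii) We set $u=h\sgn\sin\varphi$ until $\cos\theta=R\sqrt h$. While $\theta\ge\sqrt h/2$ we have $\epsilon=O(\sqrt h+R^{-2})$. Thus $\varphi$ is monotonic, the switching rule is well defined, and $\dot\Theta\ge\frac12\min v$. As $\Theta-\theta=O(h)$ near the pole, $\theta$ cannot fall back to $\sqrt h/2$.

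(iii) We cross to $\cos\theta=-2R\sqrt h$ in a time $O(h^{-1/2})$, as shown in Appendix~\ref{a.eq}.

(iv) We resume $u=h\sgn\sin\varphi$ until $\theta=\pi-\sqrt h$. The estimates of stage (ii) apply again. The spin cannot return to $\cos\theta=-R\sqrt h$, since $\Theta-\theta=O(\sqrt h/R)$.

Neighbourhoods of width $\delta$ of $0$, $\pi/2$ and $\pi$ are traversed in a time $O(\delta/h)$. Elsewhere $\dot\Theta=v(\Theta)+O(h^2)$. Letting $h\to0$ and then $\delta\to0$, we obtain
\begin{equation}
 \sup_t|\theta(t)-\bar\theta(t)|\to0,\qquad
 \dot{\bar\theta}=v(\bar\theta),\quad\bar\theta(0)=0,
 \label{e.conv}
\end{equation}
and the four stages last the time~\eqref{e.T}, up to a factor $1+o(1)$.

\subsection{Idle configurations and exact completion}
\label{s.idle}

The pulses of the last two subsections are chirped square waves, whose harmonics pass through the idle lines. We show that the idle spins nevertheless stay within $o(1)$ of their poles.

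Fix a small $r>0$, and consider an idle spin up to the first time at which $|w|=r$. Until then $|\omega|$ is within $2ar^2$ of its line $\nu$, and $z\omega>0$. Equation~\eqref{e.w} reads
\begin{equation}
 \dot w=-(i\omega+\eta z\omega)w+iuz+O(h^2).
\end{equation}
Hence $|w|$ grows at a rate of at most $2h$. Moreover, over a window of fixed length $L$ it grows by at most
\begin{equation}
 \Big|\int_0^Lu\,e^{i\omega t}dt\Big|+O_L(h^2),
 \label{e.gain}
\end{equation}
where $\omega$ is taken at the start of the window.

Let $\theta$ be the angle of the active spin and $\Omega=2a|\cos\theta|$. Let $\Lambda$ be the set of angles that lie within $r^2$ of $0$, $\pi/2$ or $\pi$, or that satisfy $|(2j+1)\Omega-\nu|\le4ar^2$ for some integer $j\ge0$. Outside the neighbourhood of $\pi/2$ only $j=O(r^{-2})$ occur. Since $\nu\ne2a$ and $\nu<4a$, the numbers $\nu/(2j+1)$ stay away from $2a$. Each $j$ therefore contributes intervals of length $O(r^2/(2j+1))$. So $\Lambda$ is a finite union of intervals, of total length $O(r^2\ln r^{-1})$.

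We divide the pulse into windows of length $L=r^{-4}$. By Eq.~\eqref{e.conv}, the windows that start with $\theta\in\Lambda$ increase $|w|$ by at most $O(r^2\ln r^{-1})+o(1)$ in total.

In any other window, $u$ coincides with a square wave of frequency $\Omega$, except on a set of times of measure $O_r(h)$. For that square wave, the complete half-periods give a geometric series of ratio $-e^{i\pi\omega/\Omega}$. The integral in Eq.~\eqref{e.gain} is then at most
\begin{equation}
 \frac{2h}{|\omega|}\Big[2+\frac{1}{|\cos(\pi\omega/2\Omega)|}\Big]=O(h/r^2),
\end{equation}
because $|\omega|/\Omega$ is at least $r^2$ away from every odd integer. There are $O(1/hL)$ such windows, and together they contribute $O(r^2)+o(1)$.

The total growth is below $r$ if $r$ is small and then $h$ is small. Thus $|w|$ never reaches $r$, and $r$ was arbitrary.

At the end of the reversal all five spins are therefore within $o(1)$ of their final poles. Motion with $u=0$ does not increase this distance. By (P2), each further unit of time reduces it by $c_{\cal K}h$, or to zero if it is already smaller. The output is reached exactly after an extra time $o(1/h)$, which completes the proof of Result~1.

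The argument used only that the idle lines are different, lie in $(0,4a)$, and differ from $2a$. Result~1 therefore also holds with $N_c$ equally coupled controls, for $h_\|=-N_c$ and $a>N_c$, with the same leading gate time.

\section{Uniform drive}
\label{s.uniform}

When the field acts on every spin, the controls move and react on the target. We treat this case together with a connected network of $N\ge2$ spins,
\begin{equation}
 {\cal H}=-\sum_{i<j}J_{ij}z_iz_j-\sum_i\big[az_i^2+h_\|z_i+u(t)x_i\big],
 \label{e.net}
\end{equation}
where $2a>|h_\||+\sum_j|J_{ij}|$ for every $i$. The lines of the logical state $\sigma\in\{\pm1\}^N$ are
\begin{equation}
 \nu_i(\sigma)=2a+\sigma_i\Big(h_\|+\sum_jJ_{ij}\sigma_j\Big).
\end{equation}
We use two spectroscopic conditions:

(a) within each logical state the lines are all different;

(b) different logical states have different sets of lines.

\emph{Result 2. For the Hamiltonian~\eqref{e.ham} with uniform drive and $h_\|\notin\{0,\pm\frac12,\pm1\}$, there is $c>0$ such that an exact Toffoli gate with $\tG\le1/(ch)$ exists whenever $0<h\le c$ and $0\le\eta\le ch$. The same is true of every permutation of the $2^N$ logical states of a network~\eqref{e.net} that satisfies (a) and (b).}

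The order $1/h$ is optimal, because $\dot\theta=O(h)$. The bias $h_\|$ can be arbitrarily small, but it cannot vanish. For $h_\|=0$ a rotation of all spins by $\pi$ about $x$ is a symmetry, and the Toffoli gate does not commute with the inversion of all bits.

Conditions (a) and (b) are generic on any connected graph with $N\ge3$. Indeed, as a function of $h_\|$ and the couplings, $\nu_i(\sigma)$ identifies the bonds at $i$, hence $i$ itself, and the sign $\sigma_i$. Outside finitely many hyperplanes of parameters, equal lines thus belong to the same site and the same bit value, which gives (a) and (b). An example is the three-spin chain with couplings 1 and 3, $h_\|=1/4$ and $a>17/8$. Any of its spins can serve as the target, by a change of pulse alone.

\subsection{Selective displacements}

For the network we use all $2^N$ copies in Eq.~\eqref{e.ens}. For the Hamiltonian~\eqref{e.ham} we first remove the symmetry between the controls. The input $[01]$ mirrors $[10]$. In $[11]$ and $[00]$ the controls move identically and count as one spin, coupled to the target with $A_{\rm target,control}=2$. Six copies remain. For a target at $z=\pm1$, their lines minus $2a$ are
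\begin{equation}
\begin{aligned}
 {[11]}:&\quad \pm(h_\|+2),\quad h_\|\pm1,\\
 {[00]}:&\quad \pm(h_\|-2),\quad -(h_\|\pm1),\\
 {[10]}:&\quad \pm h_\|,\quad h_\|\pm1,\quad -(h_\|\pm1).
\end{aligned}
\end{equation}
Comparing entries shows that (a) fails only for $h_\|=\pm\frac12,\pm1$, and (b) only for $h_\|=0$. In both models, then, the inputs and the outputs define two corners of the cube, each satisfying (a) and (b).

If Result~2 were false, there would be a sequence with $h\to0$ and $\eta/h\to0$ along which the gate is impossible or requires $h\tG\to\infty$. It suffices to construct it, with $\tG=O(1/h)$, along a subsequence of any sequence with $h\to0$ and $\eta/h\to0$. We call a point $\bm p$ \emph{attainable} if, along some subsequence, pulses of duration $O(1/h)$ take the input corner to states with $\bz\to\bm p$.

At a point $\bm p$, spins with equal $|\omega|$ form a \emph{group}. The basic move is the following \emph{push} of a spin $\alpha$ with $\omega_\alpha(\bm p)\ne0$. Given $\varepsilon>0$, take an attainable point close enough to $\bm p$ and a small enough $\delta>0$. Then there is an attainable point at which:
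\begin{itemize}
\item $\theta_\alpha$ has changed by $\delta$, in either direction allowed by $0\le\theta_\alpha\le\pi$;
\item the other angles in the group of $\alpha$ have changed by at most $(1+\varepsilon)\delta$;
\item all remaining angles are unchanged.
\end{itemize}

To prove this, let $\Gamma$ be the group of $\alpha$ at $\bm p$, and let $f\ge0$ be a smooth bump supported in $(0,1)$. In each unit of time we apply
\begin{equation}
 u=\prod_{\beta\notin\Gamma}(\partial_t^2+\omega_\beta^2)
 \big[f(t)(\lambda_1\cos\omega_\alpha t+\lambda_2\sin\omega_\alpha t)\big],
\end{equation}
with the frequencies taken at the start of that unit. Integration by parts gives $\hat u(\omega_\beta)=0$ for $\beta\notin\Gamma$. The map $(\lambda_1,\lambda_2)\mapsto\hat u(\omega_\alpha)\in\mathbb C$ is uniformly invertible near $\bm p$. This is because the product of the factors $\omega_\beta^2-\omega_\alpha^2$ is nonzero, and the Gram matrix of $\cos\omega_\alpha t$ and $\sin\omega_\alpha t$ with weight $f$ is positive definite.

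We can therefore give $\hat u(\omega_\alpha)$ any phase and a fixed modulus $c'h$, keeping $|u|\le h$. By (P1), a suitable phase changes $\theta_\alpha$ by $\pm c'h+o(h)$. The function $|\hat u|$ is even and has Lipschitz constant $h$, so $|\hat u(\omega_\beta)|\le(1+\varepsilon)c'h$ for $\beta\in\Gamma$, close enough to $\bm p$. After $\delta/(c'h)$ steps the errors add up to $o(1)$. Passing to a convergent subsequence completes the push.

\subsection{Lifting the degeneracies}

Many spins may share a line at the input corner. We show that a regular point is nevertheless attainable.

Choose a small open neighbourhood of the corner in the cube, in which no $\omega_\alpha$ vanishes and lines that differ at the corner remain different. Among its attainable points, choose $\bm p$ to maximise the number of groups plus the number of spins away from the poles. Neither number can decrease under a small displacement. Hence no spin is at a pole, since it could be pushed off, and no small push can split a group.

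Suppose that two spins $\alpha\ne\beta$ share a group. By (a) they lie in different copies, $k$ and $k'$. We push a neighbour $\gamma$ of $\alpha$. By (a), no other spin of copy $k$ changes its polar angle, so $|\omega_\alpha|$ changes. The group cannot split, so $|\omega_\beta|$ changes too, and some spin of copy $k'$ must have moved. Thus $\gamma$ also shares its group with a spin of $k'$.

The coupling graph is connected, so by repetition every spin of $k$ shares a group with a spin of $k'$, and conversely. The two copies then have the same set of lines, contradicting (b). Therefore $\bm p$ is regular.

The substitution $y\to-y$, $t\to-t$ maps Eq.~\eqref{e.llg} to itself with $\eta\to-\eta$. The same argument thus applies backwards from the output corner. Along a further subsequence, there are states whose $\bz$ tends to a regular point $\bm p'$, and from which the output is reached \emph{exactly} in a time $O(1/h)$.

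\subsection{Crossing the resonances}

It remains to go from $\bm p$ to those states. The hyperplanes $\omega_\alpha=0$ and $\omega_\alpha=\pm\omega_\beta$ are distinct, because $A$ is invertible. They cut the open cube into convex chambers of regular points.

Within a chamber we can steer exactly. Take two states whose $\bz$ lie in a fixed compact convex subset of it. We move $\bz$ along the segment between them in $M$ equal steps, one per unit time. At each step we add $\Delta_\alpha/M$ to the free precession angle of spin $\alpha$, with $\Delta_\alpha\in[0,2\pi)$ chosen to give the required final phases. Each step differs from the motion with $u=0$ by $O(1/M)+O(\eta)$. For a large enough $M=O(1/h)$, it is realised by (P2).

A generic segment from the chamber of $\bm p$ to that of $\bm p'$ crosses hyperplanes one at a time, and only those that separate the two chambers. Consider one such wall, $g=0$, where $g$ is $\omega_\alpha$ or $\omega_\alpha\pm\omega_\beta$. We can approach any point of the wall that lies on no other hyperplane. At such a point, every spin not named in $g$ has nonzero frequency and is alone in its group.

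If $g$ depends on the $z$ component of such a spin, pushing that spin takes us across the wall. This covers $g=\omega_\alpha$, and the case where $\alpha$ and $\beta$ are in different copies: one pushes a neighbour of $\alpha$.

Otherwise $\alpha$ and $\beta$ are in the same copy and
\begin{equation}
 g=c_\alpha z_\alpha+c_\beta z_\beta+c_0 ,
\end{equation}
with $c_\alpha c_\beta\ne0$ by diagonal dominance. Suppose that $|c_\alpha|\sin\theta_\alpha\ne|c_\beta|\sin\theta_\beta$ at some point of the wall. There we push the spin with the larger value. For small $\varepsilon$ it dominates the change of $g$, and we cross.

If instead equality holds on the whole wall, then
\begin{equation}
 c_\alpha^2(1-z_\alpha^2)=c_\beta^2-(c_\alpha z_\alpha+c_0)^2
\end{equation}
on an interval of $z_\alpha$. This forces $c_0=0$ and $|c_\alpha|=|c_\beta|$. Condition (b) implies $h_\|\ne0$, while $c_0=2h_\|$ for a sum of frequencies. Hence $g=\omega_\alpha-\omega_\beta$, and the two spins have identical couplings to all the others.

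In the network~\eqref{e.net} this is excluded by (a), applied to a state with $\sigma_\alpha=\sigma_\beta$. For the Hamiltonian~\eqref{e.ham}, the two-spin copies have unequal coefficients, of moduli $2a-1$ and $2a-2$. The only exceptional walls are $z_1=z_2$ in the $[10]$ copies. They need not be crossed, since $z_1>z_2$ near both corners.

After finitely many crossings we are in the chamber of $\bm p'$. We steer exactly to the state from which the final leg starts. The total time is $O(1/h)$, which proves Result~2.

\section{Concluding Remarks}

We have shown that the collinear three-spin device can be an exact Toffoli gate with stable bits and fixed couplings. The field it needs is set by the product $\eta a$ rather than by $a$, and it need not be localised. With generic couplings, the choice of target and even the logical function are determined by the waveform alone.

For an estimate we take $a=2.5$ and $\eta=0.01$, for which Ref.~\cite{Nuzzi} used $h_\perp=2.7$. The leading-order threshold of Result~1 is $h\simeq0.039$. At twice this value the field is about 34 times weaker than $h_\perp$, and Eq.~\eqref{e.tmin} gives $\tG\simeq73$. The rectangular pulse is much shorter, but its residual error decays, in the slowest configuration, only over a time $1/[\eta(2a-4)]=100$. Scaled by the same ratio, 50--100~T becomes 1.5--3~T, or 15--30~mT if $\eta=10^{-4}$. These figures evaluate asymptotic formulas and are not certified at finite $\eta$.

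A weak drive has a cost. It must be shaped on the scale of the precession period, and a slow reversal dissipates energy. By Eq.~\eqref{e.conv}, the heat $\eta\int|\bs\times\bm B|^2dt$ released by the active spin tends to $(\pi a/\kappa)[(1-\kappa^2)^{-1/2}-1]$. This is close to the barrier height $a$ at $\kappa=1/2$, and vanishes as $\pi a\kappa/2$ for small $\kappa$.

Our analysis assumes Ising exchange, zero temperature and known parameters. For $\eta>0$ sufficiently small errors relax away, because the outputs are asymptotically stable, but we have not estimated this tolerance. The constant $c$ in Result~2 is not explicit and depends on the network, so no efficiency at large $N$ is claimed. We have not settled the borderline case $\kappa=1$, nor whether a single rectangular pulse can be exact for special values of $a$.

\appendix

\section{Response to a short pulse}
\label{a.short}

For (P1), we view spin $\alpha$ in a frame that follows its precession, replacing $w$ by $we^{i\Phi}$ with $\Phi=\int_0^t\omega_\alpha dt'$. There Eq.~\eqref{e.llg} becomes
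\begin{equation}
 \dot\bs=\bs\times(u\cos\Phi,u\sin\Phi,0)+O(\eta).
\end{equation}
In unit time $\bz$ and the rotated spin change by $O(h+|\eta|)$, so $\Phi=\omega_\alpha(0)t+O(h+|\eta|)$. Integrating,
\begin{equation}
 \bs(1)=\bs(0)+\bs(0)\times({\rm Re}\,\hat u,{\rm Im}\,\hat u,0)+O(h^2+|\eta|),
\end{equation}
which is the stated rotation.

For (P2), we first show that at $\eta=0$ the linear response to $u$ spans the whole tangent space. At a logical state it is $\delta w_\alpha(1)=iz_\alpha e^{-i\omega_\alpha}\hat u(\omega_\alpha)$. The $2n$ functions $\cos\omega_\alpha t$ and $\sin\omega_\alpha t$ are linearly independent, so these responses can be assigned at will. By continuity the same holds nearby.

At a regular point, with $\varphi_\alpha(t)=\varphi_\alpha(0)-\omega_\alpha t$, Eqs.~\eqref{e.theta} and~\eqref{e.phi} give
\begin{align}
 \delta\theta_\alpha(1)={}&\int_0^1u\sin\varphi_\alpha\,dt,\\
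 \delta\varphi_\alpha(1)={}&\sum_\beta A_{\alpha\beta}\sin\theta_\beta\int_0^1(1-t)\,u\sin\varphi_\beta\,dt\nonumber\\
 &+\cot\theta_\alpha\int_0^1u\cos\varphi_\alpha\,dt .
\end{align}
The $3n$ functions multiplying $u$ are linearly independent, so the integrals can be chosen freely. As $A$ is invertible and $\sin\theta_\beta\ne0$, the response is again onto.

Near each state of $\cal K$ we now choose $2n$ smooth pulses with independent responses. The final state is a smooth function of their $2n$ coefficients, of the initial state and of $\eta$. Its derivative with respect to the coefficients is invertible at $u=\eta=0$. The inverse function theorem with parameters reaches any final state at a small distance $d$ from the undriven one, with coefficients $O(d)$. Compactness of $\cal K$ makes the constant uniform, which gives (P2).

\section{Crossing the equator}
\label{a.eq}

Set $Z=\cos\theta/\sqrt h$, $T=\sqrt h\,t$ and $U=u/h$. For bounded $Z$ and $\eta=O(h)$, the active spin obeys
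\begin{equation}
 \frac{dZ}{dT}=-U\sin\varphi+O(\sqrt h),\qquad
 \frac{d\varphi}{dT}=-2aZ+O(\sqrt h).
\end{equation}
In the limiting system we start from $(R,\varphi_0)$ and take $U=\lambda\sgn\sin\varphi$, with $0<\lambda\le1$. Then
\begin{equation}
 aZ^2=aR^2-\lambda\int_\varphi^{\varphi_0}|\sin\xi|\,d\xi .
\end{equation}
We choose $\lambda$ so that the right-hand side vanishes at an angle where $\sin\varphi\ne0$. Then $Z$ passes through zero in finite time with $dZ/dT<0$. Afterwards $\varphi$ increases and $Z\to-\infty$.

This defines a piecewise constant function $U(T)$ that brings $Z$ below $-3R$ in finite time. By continuous dependence, the same function brings $Z$ below $-2R$ for small $h$ and all initial angles near $\varphi_0$. Finitely many such neighbourhoods cover the circle. The crossing therefore takes a bounded $T$, that is, a time $O(h^{-1/2})$.

\section{Fields of arbitrary polarisation}
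\label{a.pol}

Let $\eta=0$. We allow on the target a transverse field of modulus at most $h$ and arbitrary direction, together with any time-dependent longitudinal field. Label by $\rm N$ and $\rm S$ the targets of the two $[11]$ inputs, according to their initial pole, and set $\psi=\varphi_{\rm N}-\varphi_{\rm S}$. Away from the poles $\dot\psi=-2a(z_{\rm N}-z_{\rm S})+O(h)$, since the longitudinal field cancels.

Let $q(\theta)$ be smooth, with $0\le q'\le1$ and $q'=0$ near $0$ and $\pi$. During the gate, $D=q(\theta_{\rm N})-q(\theta_{\rm S})$ goes from $-Q$ to $Q$, where $Q=q(\pi)-q(0)$. With $p_1=q'(\theta_{\rm N})$ and $p_2=q'(\theta_{\rm S})$,
\begin{align}
 \dot D&\le h\,|p_1e^{i\psi}-p_2|\nonumber\\
 &\le h\big[2p_1p_2|\sin\tfrac\psi2|+p_1(1-p_2)+p_2(1-p_1)\big]\nonumber\\
 &\le 4h/\pi+2hp_1p_2\,G'(\psi/2).
\end{align}
For $|D|\ge\delta>0$ the difference $z_{\rm N}-z_{\rm S}$ is bounded away from zero, and
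\begin{equation}
 \frac{d}{dt}\Big[D+\frac{2hp_1p_2\,G(\psi/2)}{a(z_{\rm N}-z_{\rm S})}\Big]\le\frac{4h}{\pi}+O(h^2).
\end{equation}
The added term is $O(h)$. Crossing $[-Q,-\delta]$ and $[\delta,Q]$ thus takes at least $\pi(Q-\delta)[1-o(1)]/2h$. Letting $Q\to\pi$ and $\delta\to0$ gives $\tG\ge(\pi^2/2h)[1-o(1)]$.

\end{document}
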